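# One-dimensional random field Kac's model: sharp localization and fluctuations of the interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the interfaces of the one-dimensional random field Kac model with optimal precision. Lengths are measured in units of the interaction range, so the lattice spacing is $\gamma$. Earlier work placed each interface in a window of length nearly $\gamma^{-1}$. We show that it lies at a distance of order $\gamma^{1/4}$ from an explicit point determined by the field. On this scale the interfaces have asymptotically independent Gaussian fluctuations under the Gibbs measure, and we find the limit law of their random variances. For Bernoulli fields the results hold in the entire two-phase region of the Curie–Weiss model, including the part where the paramagnetic state is metastable. They also hold for any symmetric field distribution with two nondegenerate mean field phases, with no moment assumption.

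**Key Words and Phrases:** Kac potential, random field, interface, Stein's method, Bessel process.

## 1 Introduction

In one dimension a random magnetic field breaks the ordered state of a Kac ferromagnet into domains of alternating sign. In macroscopic units, where the interaction has range one and the lattice has spacing $\gamma$, these domains have length of order $\gamma^{-1}$. This was proved up to logarithmic factors by Cassandro, Orlandi and Picco [COP1].

Cassandro, Orlandi, Picco and Vares [COPV] then showed that the domains are determined by the field. They treat Bernoulli fields, in the range of parameters where the Curie–Weiss free energy has exactly three critical points. They construct random intervals on which the phase is known, and they prove that there is a single interface in the gap between two consecutive intervals. The gaps have length $o(\gamma^{-1})$, but for every admissible choice of their parameters this length exceeds $\gamma^{-0.99}$. The position of the interface inside the gap is explicitly left undetermined.

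Orlandi and Picco [OP] identified the limit law of the interfaces on the scale $\gamma^{-1}$ with the Neveu–Pitman process of Brownian extrema [NP], and proved a weak large deviation principle on that scale. We know of no finer localization result for this model. For the nearest neighbor chain at large coupling, a description by extrema of a random walk was obtained by transfer matrix methods in [CGH].

Here we determine where the interfaces are. Three scales appear.

* On the scale $\gamma^{-1}$ they sit at the extrema $x_j$ of a random walk, as in [COPV] and [OP].
* On the scale $1$, which is the width of an interface, the $j$-th one sits at the minimizer $\xi_j$ of an explicit smoothing of this walk. The shift $\xi_j-x_j$ has a nondegenerate limit law.
* On the scale $\gamma^{1/4}$ it has Gaussian thermal fluctuations around $\xi_j$. No better localization is therefore possible.

The main difficulty is the precision needed. An interface costs a free energy of order $\gamma^{-1}$, while moving it by $\gamma^{1/4}$ costs a free energy of order one. The errors of a block spin transformation are much larger than this.

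We use instead Chatterjee's concentration argument [Ch], which shows that typical configurations solve the mean field equation up to central limit errors. On such configurations the quadratic part of the energy is only polylogarithmic per unit length. Over long intervals these errors largely cancel because the field is symmetric, a symmetry already exploited in [COP1] and [COPV]. No cluster expansion is needed. The Gaussian limit comes from Stein's method, applied along the translation mode of the interface; the role of this mode is familiar from [DOPT].

We do not treat the boundary of the two-phase region, and we give no rate for the probability of the exceptional fields.

Section 2 contains the definitions and the results. Section 3 collects the estimates on the random field. In Section 4 we compare the Gibbs weights of different profiles and prove that typical profiles are rigid. The theorems are proved in Section 5. Section 6 contains the deterministic results on the free energy functional, and Section 7 checks our hypothesis for Bernoulli fields.

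## 2 Description of the model and main results

We place the spins $\sigma_i=\pm1$ on $\gamma\mathbb Z$. The letters $i,i'$ always denote sites. A sum over an interval $I\subset\mathbb R$ runs over its sites, $\#I$ is their number, and $|I|$ is the length of $I$.

Under $\mathbb P$ the fields $h_i$ are independent copies of a real symmetric random variable $h$, not identically zero. The function $J\ge0$ is even, has bounded variation, vanishes outside $[-1,1]$, and has integral one. Put $J_\gamma(i)=\gamma J(i)$ for $i\ne0$, and $J_\gamma(0)=0$. The energy in a bounded interval $\Delta$ is
$$H_\Delta(\sigma)=-\langle\sigma,\sigma\rangle_\Delta-\sum_{i\in\Delta}h_i\sigma_i,\qquad \langle w,w'\rangle_\Delta=\frac12\sum_{i\in\Delta\text{ or }i'\in\Delta}J_\gamma(i-i')w_iw'_{i'} .$$
We write $\mu$ for the unique infinite volume Gibbs measure at inverse temperature $\beta$. The model of [COPV] is the case $J=\mathbf 1_{[-1/2,1/2]}$, $h=\pm\theta$.

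The *profile* of $\sigma$ is its local average
$$u_\sigma(i)=(J_\gamma\sigma)_i=\sum_{i'}J_\gamma(i-i')\sigma_{i'},$$
extended to $\mathbb R$ by linear interpolation. It is Lipschitz uniformly in $\gamma$ and $\sigma$, and $|u_\sigma|\le1+O(\gamma)$.

**The phases.** Set
$$\varphi(u,h)=\frac1\beta\log\frac{\cosh\beta(u+h)}{\cosh\beta h},\qquad G(u)=\mathbb E\varphi(u,h),\qquad g=G',\qquad q=\varphi-G.$$
Primes on $q$ denote derivatives in $u$, so $q'(u,h)=\tanh\beta(u+h)-g(u)$. For $|u|\le2$, $q$ and each of its $u$-derivatives are bounded uniformly in $h$. Our only hypothesis on $\beta$ and the law of $h$ is the following.

**(H)** *The Curie–Weiss free energy $\Phi(u)=u^2/2-G(u)$ has exactly two global minimizers $\pm m$, with $m>0$ and $g'(m)<1$.*

**Remark.** For $h=\pm\theta$, (H) is equivalent to $\min\Phi<\Phi(0)$, so it describes the whole two-phase region; see Section 7. For instance, it holds whenever $\theta<\frac12-\beta^{-1}\log2$. In comparison, [COPV] requires $\theta\le\beta^{-1}\operatorname{artanh}\sqrt{1-1/\beta}$, a bound which tends to zero as $\beta\to\infty$. For Gaussian fields $g'$ decreases on $[0,\infty)$, and (H) is equivalent to $g'(0)>1$.

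For measurable $v:\mathbb R\to[-2,2]$ and an interval $\Delta$ define
$$\mathcal F_\Delta(v)=\frac14\iint_{x\in\Delta\text{ or }y\in\Delta}J(x-y)\,[g(v(x))-g(v(y))]^2\,dx\,dy+\int_\Delta f(v(x))\,dx, \tag{2.1}$$
where $f(v)=vg(v)-G(v)-\frac12g(v)^2-\Phi(m)$. Convexity of $G$ gives $f(v)\ge\Phi(g(v))-\Phi(m)$. Since $g(m)=m$, it follows that $f\ge0$ and that $f$ vanishes exactly at $\pm m$.

In Section 6 we construct the *instanton* $\bar u$. It is a smooth odd solution of $\bar u=J*g(\bar u)$ with $\bar u'>0$, and it tends to $\pm m$ exponentially fast at $\pm\infty$. The surface tension is $\mathcal F^*=\mathcal F_{\mathbb R}(\bar u)\in(0,\infty)$.

**The predicted positions.** Define $P(x,u)$ by $P(0,u)=0$ and
$$P(x,u)-P(y,u)=\sum_{y<i\le x}q'(u,h_i),\qquad y<x.$$
Then $S(x)=\int_{-m}^mP(x,u)\,du$ is a random walk with bounded symmetric steps $\psi(h_i)$, where
$$\psi(h)=q(m,h)-q(-m,h)=\frac1\beta\log\frac{\cosh\beta(m+h)}{\cosh\beta(m-h)},\qquad V^2=\mathbb E\psi(h)^2>0.$$

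Let $\Gamma=2\mathcal F^*/\gamma$. A site $i$ is a *$\Gamma$-minimum* of $S$ if there are sites $i^-<i<i^+$ such that $S(i^\pm)\ge S(i)+\Gamma$, $S>S(i)$ on $[i^-,i)$, and $S\ge S(i)$ on $[i,i^+]$. A *$\Gamma$-maximum* is a $\Gamma$-minimum of $-S$. Almost surely these points form an alternating sequence
$$\cdots<x_{-1}<x_0\le0<x_1<\cdots .$$
Between two consecutive ones, $S$ stays between its end values, these differ by at least $\Gamma$, and every movement in the opposite direction is smaller than $\Gamma$. We put $s_j=+1$ at minima and $s_j=-1$ at maxima. We also set $\mathcal C_j=[\frac12(x_{j-1}+x_j),\frac12(x_j+x_{j+1})]$.

An interface centered at $y$, with the phase $\alpha=\pm1$ on its right, feels the potential
$$W_\alpha(y)=\alpha\int\bar u'(t)\,P\big(y+t,\alpha\bar u(t)\big)\,dt. \tag{2.2}$$
This is a smoothed version of $\alpha S$. It satisfies
$$W_\alpha'(y)=\alpha\sum_i\bar u'(i-y)\,q'\big(\alpha\bar u(i-y),h_i\big)=-\sum_i\frac{d}{dy}\,q\big(\alpha\bar u(i-y),h_i\big). \tag{2.3}$$
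Let $\xi_j$ be the leftmost minimizer of $W_{s_j}$ on $[x_j-\gamma^{-1/2},x_j+\gamma^{-1/2}]$, and let
$$\kappa_j=\sqrt\gamma\;W_{s_j}''(\xi_j).$$
These quantities depend only on the field. The observed position $y_j(\sigma)$ of the interface is the leftmost zero of $u_\sigma$ in $[\xi_j-1,\xi_j+1]$. If there is no such zero we set $y_j=\xi_j+1$.

**Theorem 2.1.** *Assume (H). There are absolute constants $a,A>0$, and a constant $c>0$ depending on the model, with the following property. Let $N\in\mathbb N$ and $\log\gamma^{-1}\le\lambda=\lambda(\gamma)\le\gamma^{-a}$. There are sets of fields $\Omega_\gamma$, with $\mathbb P(\Omega_\gamma)\to1$ as $\gamma\downarrow0$, on which the following holds with $\mu$-probability at least $1-e^{-c\lambda^2}$: for all $|j|\le N$,*
$$|y_j(\sigma)-\xi_j|\le\lambda^A\gamma^{1/4},\qquad \sup_{x\in\mathcal C_j}\big|u_\sigma(x)-s_j\bar u(x-y_j(\sigma))\big|\le\lambda^2\gamma^{1/2}. \tag{2.4}$$
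*In particular, on $\Omega_\gamma$ and at every site $i\in\mathcal C_j$,*
$$\mu[\sigma_i]=\tanh\beta\big(h_i+s_j\bar u(i-\xi_j)\big)+O(\lambda^A\gamma^{1/4}). \tag{2.5}$$

To describe the limit laws, let $R(t)/V$ and $R(-t)/V$, $t\ge0$, be independent three-dimensional Bessel processes started at $0$. Put
$$Y=k*R+Z,\qquad k(t)=V^{-2}\,\bar u'(t)\,\mathbb E\big[\psi(h)\tanh\beta(\bar u(t)+h)\big]. \tag{2.6}$$
Here $k$ is a smooth even probability density. The process $Z$, defined in (3.5), is a smooth stationary Gaussian process independent of $R$. It vanishes for Bernoulli fields.

**Theorem 2.2.** *Assume (H).*

*(a) Almost surely $Y$ has a unique global minimizer $\tau$, and $Y''(\tau)>0$. The law of $\tau$ has no atoms. For each $j$, the pair $(\xi_j-x_j,\kappa_j)$ converges in law to $(\tau,Y''(\tau))$ as $\gamma\downarrow0$.*

*(b) For each $N$, the law under $\mu$ of*
$$\Big(\sqrt{\beta\kappa_j}\;\gamma^{-1/4}\,(y_j(\sigma)-\xi_j)\Big)_{|j|\le N}$$
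*converges weakly, in $\mathbb P$-probability, to the standard Gaussian law on $\mathbb R^{2N+1}$.*

Thus the exponent $1/4$ in (2.4) is optimal: no function of the field predicts $y_j$ to within $o(\gamma^{1/4})$. Moreover $\xi_j$ cannot be replaced by $x_j$.

Away from the interfaces, the Gibbs estimate has the exponential form found in [COPV], now under (H) alone.

**Theorem 2.3.** *Assume (H). Fix $N$ and $\delta>0$, and let $\varepsilon(\gamma)\to0$ arbitrarily slowly. With $\mathbb P$-probability tending to one,*
$$\mu\Big(|u_\sigma(i)-s_jm|\le\delta\ \text{ for all }|j|\le N,\ i\in[x_j+\delta/\gamma,\;x_{j+1}-\delta/\gamma]\Big)\ge1-e^{-\varepsilon(\gamma)/\gamma}.$$

**Conventions.** From now on $\gamma$ is small. Constants $c,C$ do not depend on $\gamma$, and they are deterministic unless stated otherwise. We write $\tilde O(X)$ for a quantity bounded in absolute value by $\lambda^{A'}X$, with an absolute exponent $A'$. Only finitely many exponents occur, and $a$ is chosen so that $aA'<1/100$ for all of them.

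We set $\rho=\lambda^2$, so that $e^{-c\rho}$ is smaller than any power of $\gamma$. We also set $\Lambda=[-\lambda/\gamma,\lambda/\gamma]$, and $\Delta^+$ denotes the $1$-neighborhood of $\Delta$.

A function is *tame* if it is bounded by $2$ and its variation on unit intervals is bounded by a fixed large constant. For tame $v$, comparison of sums and integrals gives $J_\gamma g(v)=J*g(v)+O(\gamma)$.

A *step function* $s$ takes the values $\pm1$ and has finitely many jumps. If its jumps are at least $10\rho$ apart, we put
$$U_s(x)=\begin{cases}s(y+)\,\bar u(x-y)&\text{if }|x-y|\le\rho\text{ for a jump }y,\\ s(x)\,m&\text{otherwise.}\end{cases}$$
Then $U_s$ is tame and $U_s=J*g(U_s)+O(\gamma)$.

## 3 Probabilistic estimates

### Sums over intervals

For a sequence $w$ put
$$\|w\|_\Delta=\max\Big\{(\#I)^{-1/2}\Big|\sum_{i\in I}w_i\Big|:\ I\subset\Delta\text{ an interval},\ |I|\le1,\ \#I\ge1\Big\}.$$
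Note that $\|w\|_\Delta\le C\gamma^{-1/2}\max_\Delta|w_i|$.

**Lemma 3.1.** *Let $I,I'$ be intervals of length at most one. For any sequences $b,w,w'$,*
$$\Big|\sum_{i\in I}b_iw_i\Big|\le C\gamma^{-1/2}\|w\|_I\,\big(\max_I|b|+\operatorname{Var}_Ib\big), \tag{3.1}$$
$$\Big|\sum_{i\in I,\,i'\in I'}J_\gamma(i-i')w_iw'_{i'}\Big|\le C\log(1/\gamma)\,\|w\|_I\|w'\|_{I'}. \tag{3.2}$$

*Proof.* The first bound is summation by parts.

For the second, $J_\gamma$ is a linear combination of indicators of half-lines, with coefficients of total absolute value at most $C\gamma$. So it suffices to bound the sum of $w_iw'_{i'}$ over $(I\times I')\cap\{i-i'\ge d\}$ by $C\gamma^{-1}\log(1/\gamma)\|w\|_I\|w'\|_{I'}$.

Decompose the lattice half-plane $\{i-i'\ge d\}$ into maximal dyadic squares with $2^r\le\gamma^{-1}$ sites per side. Except in the top generation, such a square lies within $C2^r$ lattice steps of the boundary line. Hence, for each $r$, at most $C\gamma^{-1}2^{-r}$ of them meet $I\times I'$. Each intersection is a rectangle and contributes at most $2^r\|w\|_I\|w'\|_{I'}$. Summing over $r$ gives the claim. ∎

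Let $\Omega_1$ be the event that
$$\Big|\sum_{i\in I}q^{(r)}(u,h_i)\Big|\le\lambda\sqrt{\#I}\qquad\text{for all intervals }I\subset4\Lambda,\ |u|\le2,\ 0\le r\le3 .$$
Hoeffding's inequality and a grid of mesh $\gamma^2$ in $u$ give $\mathbb P(\Omega_1)\to1$.

**Lemma 3.2.** *On $\Omega_1$, for every tame $v$ and $r=0,1,2$, we have $\|(q^{(r)}(v(i),h_i))_i\|_{4\Lambda}\le C\lambda$.*

*Proof.* If $i_0$ is the first site of $I$, then
$$\sum_{i\in I}q^{(r)}(v(i),h_i)=\sum_{i\in I}q^{(r)}(v(i_0),h_i)+\sum_{i'\in I}\int_{v(i')}^{v(i'+\gamma)}\sum_{i\in I,\,i>i'}q^{(r+1)}(u,h_i)\,du .$$
The right side is at most $\lambda\sqrt{\#I}\,(1+\operatorname{Var}_Iv)$ in absolute value. ∎

### Gaussian approximation

We use the following theorem of Komlós, Major and Tusnády [KMT]; see also [CLB]. Independent uniform variables $X_1,X_2,\dots$ on $[0,1]$ can be constructed together with a continuous centered Gaussian field $K(p,t)$, of covariance $(t\wedge t')(p\wedge p'-pp')$, so that for $n\ge2$ and $z>0$
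$$\mathbb P\Big(\max_{l\le n}\sup_p\Big|\sum_{l'\le l}(\mathbf 1_{X_{l'}\le p}-p)-K(p,l)\Big|>(C\log n+z)\log n\Big)\le Ce^{-cz}.$$

Write the fields as $Q(X_l)$, where $Q$ is the quantile function of $h$, using independent constructions on the two half-lines. For $x\ge0$ put
$$\mathcal P(x,u)=-\sqrt\gamma\int K(p,x/\gamma)\,d_p\tanh\beta(u+Q(p)),$$
and define $\mathcal P$ correspondingly for $x<0$. This Gaussian field is smooth in $u$, and its law does not depend on $\gamma$. It has independent stationary increments in $x$, with covariance $\mathbb E[q'(u,h)q'(u',h)]$ per unit length.

The functions $\partial_u^r\tanh\beta(u+\cdot)$ have bounded variation, uniformly in $u$. Integrating by parts in $p$ therefore shows that, with probability tending to one,
$$\partial_u^r(\sqrt\gamma P-\mathcal P)=\tilde O(\sqrt\gamma)\quad\text{on }4\Lambda\times[-2,2],\qquad 0\le r\le3 .$$

Define $B$ and $\mathcal W_\alpha$ as $S$ and $W_\alpha$ were defined, with $\mathcal P$ in place of $P$. After the substitution $x=y+t$ in (2.2), derivatives in $y$ fall only on $\bar u$ and $\bar u'$. The resulting kernels decay exponentially, while $P$, $\mathcal P$ and their $u$-derivatives grow at most linearly in $x$. So, with probability tending to one,
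$$\sup_\Lambda|\sqrt\gamma S-B|+\max_{r\le3,\ \alpha=\pm1}\ \sup_\Lambda|\sqrt\gamma W_\alpha^{(r)}-\mathcal W_\alpha^{(r)}|=\tilde O(\sqrt\gamma). \tag{3.3}$$

The process $B$ is a two-sided Brownian motion of variance $V^2$ per unit length. Let $\pi(u)=V^{-2}\mathbb E[\psi(h)q'(u,h)]$. This function is even and has integral one on $[-m,m]$. It is positive, being a multiple of the covariance of two strictly increasing functions of $h$. The field $\mathcal P^\perp(x,u)=\mathcal P(x,u)-\pi(u)B(x)$ is independent of $B$, and its integral over $u\in[-m,m]$ vanishes. Hence
$$\mathcal W_\alpha=\alpha\,k*B+Z_\alpha, \tag{3.4}$$
$$Z_\alpha(y)=\alpha\int\bar u'(t)\big[\mathcal P^\perp(y+t,\alpha\bar u(t))-\mathcal P^\perp(y,\alpha\bar u(t))\big]dt. \tag{3.5}$$
The processes $Z_\pm$ are smooth, stationary and independent of $B$. By the symmetry of $h$ they have the same law, which is the law of $Z$ in (2.6). For Bernoulli fields $q'(u,\cdot)$ is proportional to $\psi$, so $Z=0$.

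### The extrema

The process $\hat B(t)=\sqrt\gamma B(t/\gamma)$ has the law of $B$. Let $\cdots<\hat x_0<0<\hat x_1<\cdots$ be its $2\mathcal F^*$-extrema, with $\hat s_j=+1$ at minima and $\hat s_j=-1$ at maxima. Almost surely they alternate and do not accumulate [NP]. On each *slope* $[\hat x_j,\hat x_{j+1}]$, the extreme values of $\hat B$ are attained only at the endpoints. They differ by more than $2\mathcal F^*$, and every countermovement inside the slope is smaller than $2\mathcal F^*$.

The next lemma is a version of the Bessel limit at a Brownian minimum in [AGP].

**Lemma 3.3.** *Fix $j$. As $\epsilon\downarrow0$, the total variation distance between the laws of $\hat s_j[\hat B(\hat x_j+\cdot)-\hat B(\hat x_j)]$ and $R$, both restricted to $[-\epsilon,\epsilon]$, tends to zero. Moreover, almost surely there is a random $c>0$ such that*
$$|\hat B(t)-\hat B(\hat x_j)|\ge c\,|t-\hat x_j|^{3/5}\qquad\text{on }[\hat x_{j-1},\hat x_{j+1}]. \tag{3.6}$$

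*Proof.* Given the time of the minimum of a Brownian motion on a fixed interval, the increments on its two sides are independent Brownian meanders [De]. The law of a meander is absolutely continuous with respect to that of the three-dimensional Bessel process [Im].

Partition the probability space into countably many events of the following kind. On each one, $\hat x_j$ is the minimizer of $\hat B$, or of $-\hat B$, on a fixed rational interval, and it is at least a fixed distance $\epsilon_0$ from the ends. On such an event the increment process on $[-\epsilon_0,\epsilon_0]$ has a density with respect to the law of $R$. By reverse martingale convergence and Blumenthal's zero-one law, the conditional expectation of this density given $R|_{[-\epsilon,\epsilon]}$ tends to a constant in $L^1$. Summing over the partition proves the first claim.

Almost surely $R(t)\ge|t|^{2/5}$ for large $|t|$ [DE]. By time inversion, $R(t)\ge|t|^{3/5}$ for small $|t|$. This gives (3.6) near $\hat x_j$, and compactness gives the rest. ∎

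Call a step function $s$ *$\eta$-stable* on an interval if, whenever $s\equiv\alpha$ on a subinterval $(t,t')$,
$$\alpha\,[\hat B(t')-\hat B(t)]\ge2\mathcal F^*(e-1)-\eta. \tag{3.7}$$
Here $e\in\{0,1,2\}$ is the number of points among $t,t'$ that are jumps of $s$.

**Lemma 3.4.** *Fix $N$. Almost surely there are $\eta_0,T,C_1\in(0,\infty)$, depending on $\hat B$, with the following property. Let $\eta<\eta_0$, let $r=C_1\eta^{5/3}$, and let $s$ be $\eta$-stable on $[-T,T]$. Then for each $|j|\le N+1$, $s$ has exactly one jump within distance $r$ of $\hat x_j$, and this jump has sign $\hat s_j$. There are no other jumps in $[\hat x_{-N-1},\hat x_{N+1}]$.*

*Proof.* Choose $T$ so that $[-T,T]$ contains $\hat x_{\pm(N+6)}$. Choose $\eta_0$ so that the slopes between these two points have height larger than $2\mathcal F^*+\eta_0$ and countermovements smaller than $2\mathcal F^*-\eta_0$. By (3.7), $s$ cannot equal $-1$ on a whole ascending slope, or $+1$ on a whole descending slope. So any two consecutive slopes contain a jump.

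Let $y\in[\hat x_{-N-3},\hat x_{N+3}]$ be a jump, say upward, and let $y^-<y<y^+$ be the neighboring jumps. By (3.7),
$$\hat B(y^\pm)\ge\hat B(y)+2\mathcal F^*-\eta,\qquad \hat B\ge\hat B(y)-\eta\ \text{ on }[y^-,y^+].$$
Let $z$ minimize $\hat B$ on $[y^-,y^+]$. Suppose that $z$ lies in an ascending slope and is not its left endpoint. By minimality that endpoint is to the left of $y^-$. Then $\hat B(y^-)-\hat B(z)\ge2\mathcal F^*-\eta$ is a forbidden countermovement. The same argument with $y^+$ applies to descending slopes. Hence $z$ is one of the minima $\hat x_j$.

If $y\ge\hat x_{j+1}$, then $s=-1$ on the ascending slope $(\hat x_j,\hat x_{j+1})$, which is excluded. Likewise $y>\hat x_{j-1}$. Since $\hat B(y)-\hat B(\hat x_j)\le\eta$, (3.6) gives $|y-\hat x_j|\le r$.

So each jump is close to an extremum of the correct type. Decrease $\eta_0$ so that $r$ is small. The jumps alternate in sign, so no two of them are close to the same extremum. If none were close to $\hat x_j$, then $s$ would be constant on $(\hat x_{j-1}+r,\hat x_{j+1}-r)$. On this interval $\hat B$ both rises and falls by more than $2\mathcal F^*+\eta$, contradicting (3.7). ∎

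By (3.3), with probability tending to one,
$$\gamma S(t/\gamma)=\hat B(t)+\tilde O(\gamma)\qquad\text{for }|t|\le\lambda. \tag{3.8}$$
So the step function equal to $s_j$ on $(\gamma x_j,\gamma x_{j+1})$ is $\tilde O(\gamma)$-stable on $[-\lambda,\lambda]$. The law of $\hat B$ does not depend on $\gamma$, and $\lambda\to\infty$. Lemma 3.4 therefore gives, with probability tending to one,
$$s_j=\hat s_j,\qquad x_j-\hat x_j/\gamma=\tilde O(\gamma^{2/3})\qquad(|j|\le N+1). \tag{3.9}$$

### The potential near an extremum

**Lemma 3.5.** *Almost surely $Y$ has a unique global minimizer $\tau$, $Y''(\tau)>0$, and for some random $c>0$*
$$Y(t)-Y(\tau)\ge c\min\{|t-\tau|^2,|t-\tau|^{1/3}\}\qquad(t\in\mathbb R).$$
*The law of $\tau$ has no atoms.*

*Proof.* The variable $\sup_{[0,1]}|Z|$ has all moments, so $Z(t)=o(|t|^{1/3})$ by the Borel–Cantelli lemma. Also $k*R(t)\ge c|t|^{2/5}$ for large $|t|$. So the inequality follows once the minimum is known to be unique and nondegenerate.

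Let $\chi\not\equiv0$ be smooth and supported in a compact interval not containing $0$. Given its values outside that interval, $R$ is a Brownian bridge conditioned to stay positive. Projecting on $\chi$ in the Cameron–Martin space, we can write $R=R_0+X\chi$, where $X$ has a conditional density given $(R_0,Z)$. Thus $Y=Y_0+X\hat\chi$, with $\hat\chi=k*\chi$. For fixed $Y_0$ the following statements hold for Lebesgue almost every $X$.

* The concave function $X\mapsto\min(Y_0+X\hat\chi)$ is differentiable at $X$. Hence $\hat\chi$ takes the same value at all minimizers of $Y$.
* By Sard's theorem, $X$ is a regular value of $-Y_0'/\hat\chi'$ on $\{\hat\chi'\ne0\}$. Hence $Y$ has no degenerate critical point in that set.

Apply this to a countable dense family of functions $\chi$. Two distinct minimizers $t,t'$ would force $k(t-\cdot)=k(t'-\cdot)$. A degenerate minimizer would force $k'\equiv0$. Both are impossible for a probability density.

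Finally, for fixed $t$ choose $\chi$ with $\hat\chi'(t)\ne0$. Then $Y'(t)\ne0$ almost surely, so $\mathbb P(\tau=t)=0$. ∎

**Proposition 3.6.** *For each $j$, the pair $(\xi_j-x_j,\kappa_j)$ converges in law to $(\tau,Y''(\tau))$. With probability tending to one,*
$$|\xi_j-x_j|\le\lambda,\qquad W_{s_j}'(\xi_j)=0,\qquad\lambda^{-1}\le\kappa_j\le\lambda,\qquad\sup_{|y-\xi_j|\le1}|W'''_{s_j}(y)|\le\lambda\gamma^{-1/2}, \tag{3.10}$$
*and, for $|y-x_j|\le\gamma^{-1/2}$,*
$$W_{s_j}(y)-W_{s_j}(\xi_j)\ge\lambda^{-1}\gamma^{-1/2}\min\{|y-\xi_j|^2,|y-\xi_j|^{1/3}\}. \tag{3.11}$$

*Proof.* Put $b=\hat x_j/\gamma$. Apply Lemma 3.3 with $\epsilon=3\sqrt\gamma$ and rescale. We can then couple $B$ with a copy of $R$ so that, with probability tending to one,
$$\hat s_j[B(b+t)-B(b)]=R(t)\qquad\text{for }|t|\le3\gamma^{-1/2}.$$
The coupling can be made independently of $Z_\pm$. By stationarity, $Z_{\hat s_j}(b+\cdot)$ is a copy of $Z$ independent of $R$.

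By (3.3), (3.4), (3.9) and the exponential decay of $k$ and its derivatives, the function
$$t\mapsto\sqrt\gamma\,W_{s_j}(b+t)-s_jB(b)-Y(t)$$
tends to zero in probability in the $C^3$ norm on $|t|\le2\gamma^{-1/2}$. The law of $Y$ does not depend on $\gamma$. Lemma 3.5 then gives $\xi_j-b-\tau\to0$ and $\kappa_j-Y''(\tau)\to0$ in probability. With (3.9), this proves the convergence in law and (3.10).

For (3.11), use the convergence of second derivatives on a neighborhood of $\tau$ where $Y''\ge Y''(\tau)/2$. Outside this neighborhood, use uniform convergence and Lemma 3.5. The resulting random constant exceeds $\lambda^{-1}$ with probability tending to one. ∎

## 4 The mean field equation and the rigidity of the profiles

Let $t_i=\tanh\beta(u_\sigma(i)+h_i)$. This is the conditional mean of $\sigma_i$ given the other spins. For a local function $F$, let $F^{i,\pm}$ be its value when $\sigma_i$ is set to $\pm1$, and let $\nabla_iF=F^{i,+}-F^{i,-}$. Conditioning on the other spins gives
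$$\mu[(\sigma_i-t_i)F]=\tfrac12\,\mu[(1-t_i^2)\nabla_iF]. \tag{4.1}$$
The following lemma is an instance of Chatterjee's method [Ch].

**Lemma 4.1.** *For arbitrary real fields, $\mu(\|\sigma-t\|_{4\Lambda}>\lambda)\le e^{-c\lambda^2}$.*

*Proof.* Let $X=\sum_{i\in I}(\sigma_i-t_i)$. Then $|\nabla_iX|\le D:=2+4\beta$. Put $F=e^{\vartheta X}$ with $\vartheta\ge0$, so that $|\nabla_iF|\le\frac12\vartheta D(F^{i,+}+F^{i,-})$. Since $1-t_i^2\le2(1\pm t_i)$, (4.1) yields
$$\mu[Xe^{\vartheta X}]\le\vartheta D\,\#I\;\mu[e^{\vartheta X}].$$
Hence $\mu[e^{\vartheta X}]\le e^{D\,\#I\,\vartheta^2/2}$, and the same holds for $-X$. So $\mu(|X|>\lambda\sqrt{\#I})\le2e^{-\lambda^2/2D}$. There are at most $\gamma^{-C}$ choices of $I$. ∎

### Comparison of two profiles

For tame $v$ define the *tube* around $v$ and its free energy by
$$\mathcal T_\Delta(v)=\{\sigma:\|\sigma-g(v)\|_\Delta\le\lambda^2\},\qquad \mathcal E_\Delta(v)=\gamma^{-1}\mathcal F_\Delta(v)-\sum_{i\in\Delta}q(v(i),h_i).$$
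Let $\mathbf P_v$ be the product measure with means $\tanh\beta(v(i)+h_i)$. Hoeffding's inequality and Lemma 3.2 give, on $\Omega_1$,
$$\mathbf P_v(\mathcal T_\Delta(v))\ge\tfrac12\qquad(\Delta\subset4\Lambda). \tag{4.2}$$

Partition $\mathbb R$ into *blocks* of length $\gamma^{-1/3}$. For a block $\mathcal A$ put
$$\Xi^\pm_{\mathcal A}=\mathbf E_{\pm m}\Big[\mathbf 1_{\mathcal T_{\mathcal A}(\pm m)}\exp\Big(\frac\beta2\sum_{i,i'\in\mathcal A}J_\gamma(i-i')(\sigma_i\mp m)(\sigma_{i'}\mp m)\Big)\Big].$$
By (3.2) and (4.2), on $\Omega_1$ we have $|\log\Xi_{\mathcal A}^\pm|\le\lambda^6\gamma^{-1/3}$ for all $\mathcal A\subset4\Lambda$. Let $D_{\mathcal A}=\log(\Xi_{\mathcal A}^+/\Xi_{\mathcal A}^-)$ when both of these bounds hold, and $D_{\mathcal A}=0$ otherwise.

Reversing the fields in $\mathcal A$ exchanges $\Xi_{\mathcal A}^+$ and $\Xi_{\mathcal A}^-$. So the $D_{\mathcal A}$ are independent, symmetric and of size $\tilde O(\gamma^{-1/3})$. There are $\tilde O(\gamma^{-2/3})$ blocks in $4\Lambda$. By Hoeffding's inequality there is $\Omega_2\subset\Omega_1$, with $\mathbb P(\Omega_2)\to1$, on which
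$$\sum_{\mathcal A}D_{\mathcal A}=\tilde O(\gamma^{-2/3})\quad\text{for every run of consecutive blocks in }4\Lambda. \tag{4.3}$$

**Proposition 4.2.** *Let $\Delta\subset4\Lambda$ be an interval with $\Delta^+\subset4\Lambda$, and let $v,v'$ be tame functions on $\Delta^+$ which agree outside $\Delta$. Let $M\subset\Delta$ be empty or a union of at most two runs of blocks. Suppose that $v=-v'=\alpha m$ within distance $1$ of $M$, for some sign $\alpha$. Put $L=1+|\Delta\setminus M|$. Then on $\Omega_2$*
$$\log\mu(\mathcal T_{\Delta^+}(v))\le-\beta\,[\mathcal E_\Delta(v)-\mathcal E_\Delta(v')]+\tilde O(L\gamma^{-1/2})+\tilde O(\gamma^{-2/3})\mathbf 1_{M\ne\emptyset}. \tag{4.4}$$
*Suppose in addition that $v$ and $v'$ agree within distance $1$ of the endpoints of $\Delta$, and that both solve $v=J*g(v)+O(\gamma)$ on $\Delta$. Then $\tilde O(L\gamma^{-1/2})$ can be replaced by $\tilde O(L)$.*

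We call the last statement the *sharp form* of (4.4).

*Proof.* Condition on the spins outside $\Delta$. We may assume that they are compatible with $\mathcal T_{\Delta^+}(v)$.

Cut $\Delta$ into pieces, namely the blocks of $M$ and the at most three components of $\Delta\setminus M$. Let $\mathcal Z_v$ be the sum of $e^{-\beta H_\Delta}$ over the configurations in $\Delta$ that lie in $\mathcal T_I(v)$ for every piece $I$. Define $\mathcal Z_{v'}$ in the same way. The conditional probability of $\mathcal T_{\Delta^+}(v)$ is at most $\mathcal Z_v/\mathcal Z_{v'}$.

Put $n=g(v)$ and $w=\sigma-n$. For the configurations counted in $\mathcal Z_v$ we have $\|w\|_{\Delta^+}\le C\lambda^2$. Expanding around $n$ gives the identity
$$-H_\Delta(\sigma)=\sum_{i\in\Delta}\sigma_i(v(i)+h_i)+\langle n,n\rangle_\Delta-\sum_{i\in\Delta}n_iv(i)+R_1+R_2+\langle w,w\rangle_\Delta,$$
where
$$R_1=\sum_{i\in\Delta}w_i\,[(J_\gamma n)_i-v(i)],\qquad R_2=\sum_{i\notin\Delta}w_i\,(J_\gamma(n\mathbf 1_\Delta))_i .$$
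We estimate the last three terms.

* On $M$ the bracket in $R_1$ is a constant of size $O(\gamma)$. By (3.1), $M$ contributes $\tilde O(\gamma\,|M|\,\gamma^{-1/2})=\tilde O(\gamma^{-1/2})$ to $R_1$.
* By (3.1), the rest of $R_1$ and the term $R_2$ are $\tilde O(L\gamma^{-1/2})$. Under the additional assumptions the rest of $R_1$ is $O(L)$. In that case $R_2$, which does not depend on the spins in $\Delta$, is the same for $v$ and $v'$ and cancels in the ratio.
* By (3.2), deleting from $\langle w,w\rangle_\Delta$ all pairs that do not lie in a single block of $M$ costs $\tilde O(L+\gamma^{1/3}|M|)$.

Now sum over $\sigma$, and use (4.2) on the components of $\Delta\setminus M$. Up to the errors allowed in the statement, and up to a constant common to $v$ and $v'$,
$$\log\mathcal Z_v=\beta\Big(\langle n,n\rangle_\Delta-\sum_{i\in\Delta}[n_iv(i)-G(v(i))]\Big)+\beta\sum_{i\in\Delta}q(v(i),h_i)+\sum_{\mathcal A\subset M}\log\Xi^\alpha_{\mathcal A}. \tag{4.5}$$
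The same formula holds for $v'$, with $\Xi^{-\alpha}_{\mathcal A}$. The difference of the last sums is controlled by (4.3).

Expanding the square in (2.1) gives
$$\mathcal F_\Delta(v)=-\frac12\iint_{x\in\Delta\text{ or }y\in\Delta}J(x-y)n(x)n(y)\,dx\,dy+\int_\Delta[nv-G(v)]\,dx+\text{const}, \tag{4.6}$$
where the constant depends only on $\Delta$ and on $v$ outside $\Delta$. So the large parenthesis in (4.5) is a Riemann sum for $-\gamma^{-1}(\mathcal F_\Delta(v)-\text{const})$, with an error $O(1)$ per unit length. The terms that involve only points of $M$ are identical for $v$ and $v'$, both in the sums and in the integrals. Hence the error in the difference is $O(L)$. ∎

### Rigidity

**Proposition 4.3.** *Suppose that $\Omega_2$ and (3.8) hold. With $\mu$-probability at least $1-e^{-c\lambda^2}$ there is a step function $s$, with jumps at sites at least $99\rho$ apart, such that*
$$\sup_{2\Lambda}|u_\sigma-U_s|\le C\lambda\sqrt\gamma,\qquad\|\sigma-g(U_s)\|_{2\Lambda}\le C\lambda, \tag{4.7}$$
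*and such that $s(\cdot/\gamma)$ is $\tilde O(\gamma^{1/3})$-stable on $[-\lambda,\lambda]$.*

*Proof.* **Step 1: the equation.** We have $t_i=g(u_\sigma(i))+q'(u_\sigma(i),h_i)$, and $u_\sigma$ is tame. By Lemmas 4.1 and 3.2 we may therefore assume that
$$\|\sigma-g(u_\sigma)\|_{4\Lambda}\le C\lambda. \tag{4.8}$$
Applying $J_\gamma$ and using (3.1), we get
$$|u_\sigma-J*g(u_\sigma)|\le C\lambda\sqrt\gamma\quad\text{on }3\Lambda. \tag{4.9}$$

**Step 2: local minimality.** Define the *excess*
$$\operatorname{Exc}_\Delta(v)=\mathcal F_\Delta(v)-\min\{\mathcal F_\Delta(v'):\ |v'|\le2,\ v'=v\text{ outside }\Delta\}.$$
It increases with $\Delta$, and it is Lipschitz in $v$ for the $L^1(\Delta^+)$ norm. If $v$ is tame, the minimum is attained at a tame $v'$; see the beginning of Section 6.

Let $\Delta$ meet $3\Lambda$, have integer endpoints, and have length at most $\lambda^3+2$. The profiles $u_\sigma|_{\Delta^+}$ are uniformly Lipschitz. So they have a $\sqrt\gamma$-net in the supremum norm consisting of $\exp\tilde O(\gamma^{-1/2})$ such profiles.

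Suppose that (4.8) holds and that $\operatorname{Exc}_\Delta(u_\sigma)>\gamma^{1/3}$. Then $\sigma\in\mathcal T_{\Delta^+}(v)$ for some $v$ in the net with $\operatorname{Exc}_\Delta(v)>\gamma^{1/3}/2$. Apply (4.4) with $M=\emptyset$ and with $v'$ the minimizer, and bound the sums of $q$ by Lemma 3.2. Each such tube has probability at most $\exp(-\beta\gamma^{-2/3}/2+\tilde O(\gamma^{-1/2}))$. After a union bound we may assume that
$$\operatorname{Exc}_\Delta(u_\sigma)\le\gamma^{1/3}\qquad\text{for all }\Delta\subset3\Lambda\text{ with }|\Delta|\le\lambda^3.$$

Proposition 6.3 and (4.9) now give a step function $s$ satisfying the first bound in (4.7). Rounding its jumps to sites changes $U_s$ by $O(\gamma)$. The second bound follows from the first and from (4.8).

**Step 3: stability.** Let $b<b'$ be sites of $\Lambda$ with $s\equiv\alpha$ on $(b,b')$, and let $e$ be the number of jumps among $b,b'$. Call the pair *clean* if $b'-b\ge30\rho$ and each of $b,b'$ is either a jump or at distance at least $30\rho$ from all jumps.

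For a clean pair let $s'$ be obtained by reversing $s$ on $(b,b')$, and let $\Delta=[b-2\rho,b'+2\rho]$. In $\Delta$ the function $s$ has $e$ jumps and $s'$ has $2-e$. Outside the $\rho$-neighborhoods of $b$ and $b'$, the difference $q(U_s(i),h_i)-q(U_{s'}(i),h_i)$ equals $\alpha\psi(h_i)\mathbf 1_{(b,b')}(i)$. Lemma 3.2 therefore gives
$$\mathcal E_\Delta(U_s)-\mathcal E_\Delta(U_{s'})=(e-1)\Gamma-\alpha[S(b')-S(b)]+\tilde O(\gamma^{-1/2}). \tag{4.10}$$

Apply the sharp form of (4.4), with $M$ the union of the blocks contained in $[b+2\rho,b'-2\rho]$. The total error is $\tilde O(\gamma^{-2/3})$. The restriction of $U_s$ to $\Delta^+$ is determined by $b$, $b'$, $\alpha$ and by which endpoints are jumps, so at most $\gamma^{-C}$ tubes occur. By (4.7), $\sigma\in\mathcal T_{\Delta^+}(U_s)$. Hence, outside a set of probability $e^{-\lambda^2}$, every clean pair satisfies
$$\alpha[S(b')-S(b)]\ge(e-1)\Gamma-\tilde O(\gamma^{-2/3}). \tag{4.11}$$

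A pair with $e=2$ is always clean. Suppose $e\le1$. On $\Omega_1$ the walk $S$ varies by $\tilde O(\gamma^{-1/2})$ over distances $O(\rho)$, so (4.11) is automatic if $b'-b\le100\rho$. Otherwise move each endpoint that is not a jump inward by about $31\rho$. This gives a clean pair with the same $e$. So (4.11) holds for all pairs. Multiplying it by $\gamma$ and using (3.8) gives (3.7) with $\eta=\tilde O(\gamma^{1/3})$. ∎

## 5 Proof of Theorems

Let $\Omega_\gamma$ be the event on which all the following hold:

* $\Omega_2$, (3.8) and (3.9);
* (3.10) and (3.11) for $|j|\le N$;
* the constants of Lemma 3.4 satisfy $T,C_1,\eta_0^{-1}\le\lambda$;
* the points $\hat x_j$, $|j|\le N+1$, are at least $\lambda^{-1}$ apart.

Then $\mathbb P(\Omega_\gamma)\to1$. This event is defined on the space of the Gaussian coupling. That is harmless, because the conclusions of the theorems depend only on the fields.

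**Proof of Theorem 2.1.** Let $\sigma$ and $s$ be as in Proposition 4.3, and fix $|j|\le N$. By Lemma 3.4 and (3.9), $s$ has exactly one jump $y$ in the $\rho$-neighborhood of $\mathcal C_j$. Its sign is $s_j$, and
$$|y-x_j|=\gamma^{-1}\,\tilde O\big((\gamma^{1/3})^{5/3}\big)=\tilde O(\gamma^{-4/9})\le\gamma^{-1/2}.$$

Put $d=|y-\xi_j|\le2\gamma^{-1/2}$. Let $s'$ be obtained from $s$ by moving this jump to $\xi_j$, and let $\Delta=[y\wedge\xi_j-2\rho,\ y\vee\xi_j+2\rho]$. Both $\mathcal F_\Delta(U_s)$ and $\mathcal F_\Delta(U_{s'})$ equal $\mathcal F^*+O(\gamma)$. Integrating (2.3) gives
$$\mathcal E_\Delta(U_s)-\mathcal E_\Delta(U_{s'})=W_{s_j}(y)-W_{s_j}(\xi_j)+O(1).$$
The sharp form of (4.4) with $M=\emptyset$, together with (3.11), yields
$$\log\mu(\mathcal T_{\Delta^+}(U_s))\le-\beta\lambda^{-1}\gamma^{-1/2}\min\{d^2,d^{1/3}\}+\tilde O(1+d).$$

If $d\ge1$, then $d\le2\gamma^{-1/3}d^{1/3}$, so the right side is less than $-\lambda^2$. The same is true if $\lambda^{A-1}\gamma^{1/4}\le d\le1$, for a large enough absolute constant $A$. Summing over the sites $y$, we obtain $d\le\lambda^{A-1}\gamma^{1/4}$ outside a set of probability $e^{-c\lambda^2}$.

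By (4.7) and $\bar u'>0$, the profile $u_\sigma$ has zeros in $[\xi_j-1,\xi_j+1]$, and all of them are within $C\lambda\sqrt\gamma$ of $y$. This proves (2.4). Finally, (2.5) follows from $\mu[\sigma_i]=\mu[t_i]$. ∎

**Proof of Theorem 2.2.** Part (a) is contained in Lemma 3.5 and Proposition 3.6.

For part (b), take $\lambda=\log\gamma^{-1}$ and work on $\Omega_\gamma$. Call $\sigma$ *typical* if it satisfies (2.4) and (4.8). All quantities below are bounded by powers of $\gamma^{-1}$. So the other configurations, which have probability at most $e^{-c\lambda^2}$, contribute negligibly to expectations.

**Step 1: a linear coordinate.** Put
$$I_j=[\xi_j-2\rho,\xi_j+2\rho],\qquad \hat y_j=\xi_j-\frac{s_j\gamma}{2m}\sum_{i\in I_j}\sigma_i,\qquad z_j=\gamma^{-1/4}(\hat y_j-\xi_j).$$
The function $g(\bar u)$ is odd and tends to $m$ exponentially fast. Hence
$$\int_{I_j}g(\bar u(x-y_j))\,dx=-2m(y_j-\xi_j)+O(\gamma).$$
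For typical $\sigma$ it follows that
$$\hat y_j=y_j+\tilde O(\sqrt\gamma),\qquad z_j=\tilde O(1). \tag{5.1}$$
Changing one spin of $I_j$ from $-1$ to $+1$ changes $\hat y_j$ by $-s_j\gamma/m$. It does not change $\hat y_l$ for $l\neq j$.

Fix $j$ and put $b_i=\bar u'(i-\hat y_j)$. Let $F=F(z)$ be a function of $z=(z_l)_{|l|\le N}$ which is $\tilde O(1)$ together with its first two derivatives. By (4.1),
$$\mu\Big[F\sum_{i\in I_j}b_i(\sigma_i-t_i)\Big]=\frac12\,\mu\Big[\sum_{i\in I_j}(1-t_i^2)\nabla_i(b_iF)\Big]. \tag{5.2}$$

**Step 2: the left side of (5.2).** Let $\sigma$ be typical. Put $v=s_j\bar u(\cdot-\hat y_j)$ and $w=\sigma-g(v)$. By (2.4), (4.8) and (5.1), $\|w\|_{I_j^+}=\tilde O(1)$. On $I_j$ we have
$$u_\sigma-v=J_\gamma w+O(\gamma)=\tilde O(\sqrt\gamma).$$
Taylor's formula then gives
$$\sigma_i-t_i=\big[w_i-g'(v(i))(J_\gamma w)_i\big]-q'(v(i),h_i)-q''(v(i),h_i)(J_\gamma w)_i+\tilde O(\gamma).$$
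We multiply by $b_i$, sum over $I_j$, and treat the four terms in turn.

* Differentiating the instanton equation gives $\bar u'=J*(g'(\bar u)\bar u')$. Since $g'$ is even and $b$ is $O(\gamma)$ near the ends of $I_j$, we get $b\mathbf 1_{I_j}-J_\gamma(g'(v)b\mathbf 1_{I_j})=O(\gamma)$. By the symmetry of $J_\gamma$, the first term contributes $O(\rho)$.
* By (2.3), the second term contributes $-s_jW_{s_j}'(\hat y_j)+O(1)$.
* By Lemma 3.2 and summation by parts, the sequence $b_iq''(v(i),h_i)$ has norm at most $C\lambda$. So the third term contributes $\tilde O(1)$, by (3.2).
* The last term contributes $\tilde O(1)$.

By (3.10) and (5.1), $W_{s_j}'(\hat y_j)=\gamma^{-1/4}\kappa_jz_j+\tilde O(1)$. The left side of (5.2) is therefore
$$-s_j\gamma^{-1/4}\kappa_j\,\mu[z_jF]+\tilde O(1).$$

**Step 3: the right side of (5.2).** For $i\in I_j$,
$$\nabla_i(b_iF)=-s_jm^{-1}\gamma^{3/4}\,b_i\,\partial_jF+\tilde O(\gamma).$$
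For typical $\sigma$ we have $\beta(1-t_i^2)=g'(v(i))+q''(v(i),h_i)+\tilde O(\sqrt\gamma)$. Lemma 3.2 and (3.1) then give
$$\sum_{i\in I_j}(1-t_i^2)b_i=\frac1{\beta\gamma}\int g'(\bar u)\bar u'+\tilde O(\gamma^{-1/2})=\frac{2m}{\beta\gamma}+\tilde O(\gamma^{-1/2}).$$
So the right side of (5.2) is $-s_j\beta^{-1}\gamma^{-1/4}\mu[\partial_jF]+\tilde O(1)$.

**Step 4: conclusion.** Comparing the two sides gives Stein's identity
$$\beta\kappa_j\,\mu[z_jF]=\mu[\partial_jF]+\tilde O(\gamma^{1/4}).$$
Let $\phi(\zeta)$ be the characteristic function of $(\sqrt{\beta\kappa_l}\,z_l)_l$ under $\mu$. Take for $F$ the corresponding exponential, and recall that $\lambda^{-1}\le\kappa_l\le\lambda$. We obtain
$$\partial_j\phi(\zeta)=-\zeta_j\phi(\zeta)+\tilde O(\gamma^{1/4}),$$
locally uniformly in $\zeta$. Since $\phi(0)=1$, it follows that $\phi(\zeta)\to e^{-|\zeta|^2/2}$, uniformly on $\Omega_\gamma$. By (5.1) we may replace $\hat y_l$ by $y_l$. ∎

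**Proof of Theorem 2.3.** We may assume $\varepsilon\ge\sqrt\gamma$. Take $\lambda=\log\gamma^{-1}$ and work on $\Omega_\gamma$. Fix a site $i_0\in[x_j+\delta/\gamma,x_{j+1}-\delta/\gamma]$. For $|\vartheta|\le\sqrt\varepsilon$, let $\nu_\vartheta$ be the probability measure whose density with respect to $\mu$ is proportional to $e^{\vartheta u_\sigma(i_0)/\gamma}$. We claim that, on a set of fields of probability tending to one,
$$\nu_\vartheta\big(|u_\sigma(i_0)-s_jm|>\delta/4\big)\to0\quad\text{uniformly in }j,\ i_0,\ \vartheta. \tag{5.3}$$

Assume this for the moment. The derivative in $\vartheta$ of $\log\mu[e^{\vartheta(u_\sigma(i_0)-s_jm)/\gamma}]$ is $\gamma^{-1}\nu_\vartheta[u_\sigma(i_0)-s_jm]$, which is then at most $\delta/2\gamma$ in absolute value. Chebyshev's inequality gives
$$\mu(|u_\sigma(i_0)-s_jm|>\delta)\le2e^{-\delta\sqrt\varepsilon/2\gamma}.$$
Summing over the $\tilde O(\gamma^{-2})$ sites proves the theorem.

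It remains to prove (5.3). The measure $\nu=\nu_\vartheta$ is the Gibbs measure for the fields $h_i+p(i)$, where
$$p(x)=\vartheta\beta^{-1}J(x-i_0)\mathbf 1_{x\ne i_0}.$$
Also $\nu\le e^{4\sqrt\varepsilon/\gamma}\mu$. We go through the three steps of Proposition 4.3 for $\nu$. The statements below hold with $\nu$-probability tending to one, and all $o(1)$ terms are deterministic and uniform.

*Step 1.* Lemma 4.1 applies to $\nu$, and $u_\sigma+p$ is tame. So $\|\sigma-g(u_\sigma+p)\|_{4\Lambda}\le C\lambda$. Hence (4.9) holds outside $[i_0-2,i_0+2]$, and inside this interval the error is $o(1)$.

*Step 2.* Use the tubes $\mathcal T_{\Delta^+}(v+p)$, with $v$ in the same net as before. Adding $p$ changes the excess by $O(\sqrt\varepsilon)$. By (4.4), a tube with excess larger than $\varepsilon^{1/4}/2$ has $\nu$-probability at most
$$\exp\big((4\sqrt\varepsilon-\beta\varepsilon^{1/4}/2)/\gamma+\tilde O(\gamma^{-1/2})\big).$$
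So $\operatorname{Exc}_\Delta(u_\sigma)\le\varepsilon^{1/4}$ for all $\Delta\subset3\Lambda$ with $|\Delta|\le\lambda^3$. Proposition 6.3 gives a step function $s$, whose jumps we round to sites, with
$$\sup_{2\Lambda}|u_\sigma-U_s|=o(1). \tag{5.4}$$
It also gives $|u_\sigma-U_s|\le C\lambda\sqrt\gamma$ outside $D=[i_0-4\rho,i_0+4\rho]$.

*Step 3.* Let $v_0$ be an element of the net on $D$ within $\sqrt\gamma$ of $u_\sigma$. Put $v=v_0+p$ on $D$ and $v=U_s$ elsewhere. Then $\sigma\in\mathcal T_{2\Lambda}(v)$.

For a clean pair $b<b'$ take $\Delta=[b-r,b'+r']$. Here $r,r'\in\{2\rho,12\rho\}$ are chosen so that both endpoints are at distance at least $\rho/2$ from $D$. Apply (4.4) to $v$ and $v'=U_{s'}$. For $M$ take the blocks in $[b+2\rho,b'-2\rho]$ at distance at least $2$ from $D$. Then $L=\tilde O(\gamma^{-1/3})$, and the error is $\tilde O(\gamma^{-5/6})$.

The integrands in (2.1) are nonnegative, and $\sup|v-U_s|=o(1)$. Restricting the integrals to large fixed neighborhoods of the jumps shows that $\mathcal F_\Delta(v)\ge e\mathcal F^*-o(1)$. By Lemma 3.2, replacing $U_s$ by $v$ changes the sum of $q$ by $\tilde O(\gamma^{-1/2})$. So (4.10) becomes
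$$\mathcal E_\Delta(v)-\mathcal E_\Delta(v')\ge(e-1)\Gamma-\alpha[S(b')-S(b)]-o(\gamma^{-1}).$$
The number of tubes and the density $d\nu/d\mu$ are both at most $e^{o(1/\gamma)}$. As before, it follows that $s(\cdot/\gamma)$ is $\eta$-stable for a deterministic $\eta=o(1)$.

With $\mathbb P$-probability tending to one we have $\eta<\eta_0$ and $C_1\eta^{5/3}<\delta/2$. Lemma 3.4 and (3.9) then give $U_s(i_0)=s_jm$, and (5.3) follows from (5.4). ∎

## 6 Functional

This section is deterministic. Existence and uniqueness results for instantons of nonlocal functionals can be found in [DOPT], [AB] and [COP2]. Since (H) allows any number of metastable states, we include a proof of what we need. It uses the sliding method of [BN].

First, the minimum in the definition of $\operatorname{Exc}_\Delta$ is attained. Write $\mathcal F_\Delta$ in the variable $n=g(v)$, as in (4.6). The local term $nv-G(v)$ is a convex function of $n$, with derivative $v$. The quadratic term is weakly continuous on the weakly compact set $\{|n|\le g(2)\}\subset L^2(\Delta)$. So a minimizer exists.

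The first variation is $v-J*n$, and $|J*n|\le1$, so the constraint $|v|\le2$ is not active. Hence a minimizer solves $v=J*g(v)$ in $\Delta$. In particular it is Lipschitz there, with constant at most $\operatorname{Var}J$.

Call $u$ a *ground state* if $u=J*g(u)$ on $\mathbb R$ and $\operatorname{Exc}_\Delta(u)=0$ for all bounded $\Delta$. By (H) we can fix $\delta_0\in(0,m)$ and $\omega<1$ such that $g'\le\omega$ within distance $\delta_0$ of $\pm m$.

We will use the following fact several times. The essential support of $J$ is symmetric and has positive measure, so it generates the group $\mathbb R$. Hence:

$(*)$ *A nonempty subset of $\mathbb R$ which is stable under translations by the essential support of $J$ is all of $\mathbb R$.*

**Proposition 6.1.** *There is a smooth odd ground state $\bar u$ with $\bar u'>0$, such that $m-\bar u$ and all its derivatives decay exponentially at $+\infty$. Every ground state is one of the constants $\pm m$ or a translate of $\pm\bar u$.*

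*Proof.* **Existence.** Minimize the functional per period over the functions with $v(x+T)=-v(x)$. As above, a minimizer exists and solves $v=J*g(v)$. It has a zero, which we translate to the origin. It has zero excess on intervals of length less than $T-2$, because a perturbation on such an interval can be extended antiperiodically. A subsequential limit as $T\to\infty$ is a ground state that vanishes at $0$.

**Limits at infinity.** Let $u$ be a ground state. Comparison with the constant $m$ on $[-T,T]$ gives $\mathcal F_{\mathbb R}(u)\le C$. Since $u$ is Lipschitz and $f(u)$ is integrable, $u$ tends to $m$ or to $-m$ at each end.

Gluing at $\pm T$ and letting $T\to\infty$ shows that $u$ minimizes $\mathcal F_{\mathbb R}$ among the functions with the same limits. If the two limits are equal, then $\mathcal F_{\mathbb R}(u)=0$ and $u\equiv\pm m$. Otherwise we may assume $u(\pm\infty)=\pm m$. Truncation at $\pm m$ does not increase the double integral in (2.1), and it strictly decreases $\int f(u)$ unless $|u|\le m$. So $|u|\le m$.

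**Sliding.** Let $u,w$ be two such ground states, and put $u_t=u(\cdot+t)$. Call $x$ *harmless* for $t$ if at least one of the following holds:
$$w(x)\le u_t(x),\qquad u_t(x)\ge m-\delta_0,\qquad w(x)\le-m+\delta_0.$$
At a harmless point, $g(w)-g(u_t)\le\omega(w-u_t)^+$. If all points are harmless, the equation gives $\sup(w-u_t)^+\le\omega\sup(w-u_t)^+$, and so $w\le u_t$.

There is $T$ such that all $x\le-T$ and all $x\ge T-t$ are harmless. Hence $w\le u_t$ for $t\ge2T$. Let $t^*$ be the smallest number such that $w\le u_t$ for all $t\ge t^*$. It is finite, because $u_t\to-m$ as $t\to-\infty$.

If $w<u_{t^*}$ everywhere, then by compactness all points remain harmless for $t$ near $t^*$, which is a contradiction. So the closed set $\{w=u_{t^*}\}$ is nonempty. By the equation and the strict monotonicity of $g$, it satisfies the hypothesis of $(*)$. Hence $w=u_{t^*}$.

Taking $w=u$ gives $t^*=0$, so $u$ is nondecreasing. Taking $w(x)=-u(-x)$ shows that a translate $\bar u$ of $u$ is odd.

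**Regularity and decay.** The distributional derivative $J'$ is a finite measure of total mass zero. The identity $\bar u'=J'*(g(\bar u)-m)$ shows by induction that $\bar u$ is smooth. The identity $\bar u'=J*(g'(\bar u)\bar u')$ and $(*)$ give $\bar u'>0$.

For large $x$ we have $m-\bar u(x)\le\omega(m-\bar u(x-1))$, so $m-\bar u$ decays exponentially. The first identity passes this decay to all derivatives. ∎

**Lemma 6.2.** *Let $\mathcal Lw=w-J*(g'(\bar u)w)$. For every bounded measurable $w$,*
$$\sup|w|\le C\,(\sup|\mathcal Lw|+|w(0)|).$$

*Proof.* There is $T$ such that
$$|w(x)|\le|\mathcal Lw(x)|+\omega\sup_{|y-x|\le1}|w(y)|\qquad\text{for }|x|\ge T. \tag{6.1}$$

Suppose first that $\mathcal Lw=0$. Then $w$ is continuous, and it decays exponentially by (6.1). Put $\chi=g'(\bar u)\bar u'$ and $z=w/\bar u'$. Since $J*\chi=\bar u'$,
$$\iint J(x-y)\chi(x)\chi(y)\,[z(x)-z(y)]^2dx\,dy=2\int g'(\bar u)\,w\,\mathcal Lw=0 .$$
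By $(*)$, $z$ is constant. So $w=0$ if also $w(0)=0$.

Now suppose that the lemma fails. Then there are $w_l$ with $\sup|w_l|=1$, $\sup|\mathcal Lw_l|\to0$ and $w_l(0)\to0$. The functions $w_l-\mathcal Lw_l$ are uniformly Lipschitz, so a subsequence of $w_l$ converges locally uniformly. By the previous paragraph the limit is zero. Then (6.1) gives $\limsup_l\sup|w_l|\le\omega<1$ along this subsequence, a contradiction. ∎

**Proposition 6.3.** *Let $\epsilon_\gamma\to0$. Let $u:\mathbb R\to[-2,2]$ be Lipschitz, with a constant independent of $\gamma$. Suppose that $|u-J*g(u)|\le\epsilon_\gamma$ on $3\Lambda$, and that $\operatorname{Exc}_\Delta(u)\le\epsilon_\gamma$ for all $\Delta\subset3\Lambda$ with $|\Delta|\le\lambda^3$.*

*Then for small $\gamma$ there is a step function $s$, with jumps at least $100\rho$ apart, such that $\sup_{2\Lambda}|u-U_s|=o(1)$, uniformly in $u$. Moreover, for $x\in2\Lambda$,*
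$$|u(x)-U_s(x)|\le C\,E(x),\qquad E(x)=\gamma+\sup_{[x-3\rho,\,x+3\rho]}|u-J*g(u)|. \tag{6.2}$$

*Proof.* **Compactness.** Consider any sequence $\gamma\to0$ of such functions, translated by points of $\frac52\Lambda$. A subsequence converges locally uniformly, and the limit is a ground state. By Proposition 6.1 we obtain the following two facts, uniformly in $u$ and on $\frac52\Lambda$.

(i) For each $T$ and each zero $y$ of $u$, the function $u(y+\cdot)$ is within $o(1)$ of $\bar u$ or of $-\bar u$ on $[-T,T]$.

(ii) For each $\delta>0$ there is $T$ such that, for small $\gamma$, $\big||u(x)|-m\big|\le\delta$ whenever $x$ is at distance at least $T$ from the zeros of $u$.

By (i), the zeros form clusters of diameter $o(1)$ whose mutual distances tend to infinity, and $u$ changes sign across each cluster. Choose one zero in each cluster. Let $s$ jump at these points and have the sign of $u$ between clusters.

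**Separation.** Suppose that two consecutive jumps $y<y'$ satisfy $y'-y\le100\rho$. Let $\Delta=[y-T,y'+T]$, with $T$ large and fixed, so that $|\Delta|\le\lambda^3$. By (i),
$$\mathcal F_\Delta(u)\ge\mathcal F_{[-T,T]}(\bar u)-o(1)\ge\mathcal F^*/2 .$$
Near both ends of $\Delta$, $u$ is close to the same constant $\pm m$. Replacing $u$ by this constant on $\Delta$ gives a value of at most $C(m-\bar u(T))^2+o(1)\le\mathcal F^*/4$. This contradicts the bound on the excess.

So $U_s$ is defined, and (i) and (ii) give $\sup|u-U_s|=o(1)$ on the $3\rho$-neighborhood of $2\Lambda$.

**Linear estimates.** Fix $x\in2\Lambda$ and write $E=E(x)$. Let $x'$ be a point with $|x'-x|\le\frac52\rho$ whose distance from the jumps is at least $\rho/2$. Put $d_r=\sup_{[x'-r,x'+r]}|u-s(x')m|$. By (ii), $d_{\rho/4}\le\delta_0$. So the equation gives $d_r\le E+\omega d_{r+1}$ for $r+1\le\rho/4$. Iterating,
$$|u(x')-s(x')m|\le CE. \tag{6.3}$$
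This proves (6.2) when $x$ is farther than $\rho$ from the jumps.

Suppose now that $|x-y|\le\rho$ for a jump $y$. Put
$$w(t)=\big[u(y+t)-s(y+)\bar u(t)\big]\mathbf 1_{|t|\le\rho}.$$
Then $w(0)=0$ and $\sup|w|=o(1)$. For $|t|\le\rho-1$, Taylor's formula gives $|\mathcal Lw(t)|\le E+C\sup|w|^2$. For $|t|>\rho-1$, (6.3) gives $|\mathcal Lw(t)|\le CE$. By Lemma 6.2,
$$\sup|w|\le CE+C\sup|w|^2.$$
Since $\sup|w|=o(1)$, we conclude that $\sup|w|\le CE$. ∎

## 7 Appendix: the Bernoulli field

Let $h=\pm\theta$. Put $z=2\beta u$ and $b=\cosh2\beta\theta$. Then
$$g(u)=\frac{\sinh z}{\cosh z+b},\qquad g''(u)=4\beta^2\,\frac{\sinh z\,(b^2-2-b\cosh z)}{(\cosh z+b)^3}.$$
So on $(0,\infty)$ the function $\Phi''=1-g'$ either increases, or first decreases and then increases.

Suppose that $\min\Phi<\Phi(0)$, and let $m$ be the smallest positive global minimizer. The function $\Phi'$ vanishes at $0$ and at $m$, and it is negative somewhere in between. So there are $0<u_0<u_1<m$ with $\Phi''(u_0)<0<\Phi''(u_1)$. It follows that $\Phi''>0$ on $[u_1,\infty)$. Thus $g'(m)<1$ and there is no critical point beyond $m$, which proves (H). The converse is immediate.

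Finally, $|x|-\log2\le\log\cosh x\le|x|$ gives
$$\Phi(1)-\Phi(0)\le\theta+\beta^{-1}\log2-\tfrac12 .$$
So (H) holds when $\theta<\frac12-\beta^{-1}\log2$.
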